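\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BR}{\mathit{BR}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Threshold Equilibria of Scrip Systems at Every Population Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kash, Friedman, and Halpern proved that a scrip system has a nontrivial
$\eps$-Nash equilibrium in threshold strategies if the population is large
and the discount factors exceed a bound that depends on the population.
Both references to the population are removed here. If all discount factors
are at least $1-\Delta$, with $\Delta$ small, then the same thresholds form an
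$e^{-c/\Delta}$-Nash equilibrium for every number of agents. Up to the value
of $c$, this is optimal in every game. The equilibrium is exact in populations
of size at most $c/\Delta$, while no nontrivial threshold profile is an exact
equilibrium once the population exceeds a constant multiple of the least
patient agent's horizon. The conjecture that the underlying Markov chain mixes
rapidly is also proved, with the exact order of the mixing time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A scrip system rewards service with a private currency whose only use is to buy
service later. Baby-sitting cooperatives have been run this way~\cite{SS}, and
the idea has been proposed as a cure for free riding in peer-to-peer
networks~\cite{karma}. A designer would like to recommend a simple rule of
behavior and know that nobody gains much by ignoring it. The natural candidate
is a \emph{threshold strategy}: offer to work exactly when your balance is
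below a fixed number.

Kash, Friedman, and Halpern~\cite{KFH} (henceforth KFH) justified this rule in
a model with $n$ replicas of a heterogeneous base population. Their main
theorem says that, given $\eps>0$, there are $n^*_\eps$ and
$\delta^*_{\eps,n}<1$ such that a nontrivial vector of thresholds is an
$\eps$-Nash equilibrium whenever $n>n^*_\eps$ and all discount factors
$\delta_t$ exceed $\delta^*_{\eps,n}$. The vector is the greatest fixed point
$\vec k^*$ of a best-reply function. Since $\delta^*_{\eps,n}$ may tend to $1$
with $n$, the theorem does not say that a system whose users have a fixed
degree of patience stays near equilibrium as it grows. KFH noted that this
dependence would disappear if the Markov chain of balances mixed rapidly, and
they conjectured, on the evidence of simulations, that it does.

We determine how good threshold equilibria are, uniformly in the population.
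Let $\Delta=\max_t(1-\delta_t)$ be small. Theorem~\ref{thm:main} shows that, for
constants $c,C>0$ independent of $n$ and of the discount factors,
\begin{itemize}
\item $\vec k^*$ is an $e^{-c/\Delta}$-Nash equilibrium for \emph{every} $n$;
\item $\vec k^*$ is an exact subgame-perfect equilibrium if $n\le c/\Delta$;
\item if $n\ge C/\Delta$, then under every nontrivial threshold vector some
agent can gain $e^{-Cn}$ by deviating.
\end{itemize}
Thus $n^*_\eps$ can be dropped, and $\delta^*_{\eps,n}$ can be replaced by
$1-c/\log(1/\eps)$. This order is the best possible for a guarantee covering
all $n$, and such a guarantee cannot hold with $\eps=0$. We also prove the
mixing conjecture (Theorem~\ref{thm:mix}). For fixed finite thresholds, the
distribution of wealth settles in $O(n)$ rounds, and the full chain mixes in
$\Theta(n\log n)$ rounds.

The proofs work directly in the finite game. Whether an agent takes a job
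affects only who holds one dollar, and we follow that dollar through the
system.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model}
recalls the model. Section~\ref{sec:money} studies how money moves under
threshold strategies. Section~\ref{sec:eq} proves the main theorem, and
Section~\ref{sec:mix} treats mixing. Section~\ref{sec:disc} describes what
remains open. The longer proofs are in the appendices.

\section{Related Work}\label{sec:related}

The model and the approximate-equilibrium theorem were developed
in~\cite{FHK,KFH}. As far as we know, the theorem has not been strengthened
since. Johnson, Simchi-Levi, and Sun~\cite{JSS} study a homogeneous population,
with emphasis on the rule that gives each job to the poorest volunteer. They
show that always volunteering is an equilibrium for sufficiently patient
agents. Bo, Dawande, and Janakiraman~\cite{BDJ} pursue this equilibrium further
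under that rule. The idea that patience can make always volunteering an exact
equilibrium is therefore not new. Our contribution on this point is to find,
for heterogeneous agents and random selection, the order of the population size
at which exact threshold equilibria cease to exist. Recent work on token
systems, such as that of Sentenac, Yang, and Yu~\cite{SYY}, concerns the
stability of balances when agents are not strategic.

With identical agents and no thresholds, the chain of balances is essentially
the mean-field zero-range process. Merle and Salez~\cite{MS} found its mixing
time, and proved a downward-drift estimate of which Lemma~\ref{lem:drift} is an
analogue. Hermon and Salez~\cite{HS} treated more general rates by combining
such an estimate with a path coupling~\cite{BD} of two tagged particles.
Lemma~\ref{lem:meet} adapts their method. Our chain has thresholds and several
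types, it need not be reversible, and one agent may deviate, so their theorems
do not apply directly. Cao, Motsch, and Garcia Umbarita~\cite{CMG} study a
homogeneous exchange model with a cap on wealth. They prove a mean-field limit
on bounded time intervals, and convergence of the limiting equations.

The comparison using fixed routing sequences in Lemma~\ref{lem:small} is a
standard sample-path technique for closed queueing networks; compare Adan and
van der Wal~\cite{AW}. Valuing an extra dollar by the time at which its owner
would otherwise run out of money is due to KFH, who do so in a single-agent
approximation of the game.

\section{The Model}\label{sec:model}

We use the model of~\cite{KFH}. There are $N=hn$ agents and $M=mN$ dollars. A
fraction $f_t>0$ of the agents have type $t$, where $t$ ranges over a finite
set, and $f_th$ and $mh$ are positive integers. We assume $N\ge2$, since
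otherwise nobody ever moves. Type $t$ has a cost $\alpha_t>0$, a benefit
$\gamma_t>\alpha_t$, an availability $\beta_t\in(0,1)$, a selection weight
$\chi_t>0$, a discount factor $\delta_t\in(0,1)$, and a request rate
$\rho_t>0$, with $\sum_tf_t\rho_t=1$. Put $\omega_t=\beta_t\chi_t/\rho_t$. An
agent used as a subscript stands for his type.

Initially each dollar is given to an independent, uniformly random agent. In
each round, agent $v$ is the requester with probability $\rho_v/N$. Every other
agent $j$ is independently able to serve with probability $\beta_j$. The able
agents decide whether to volunteer, knowing the entire history. If there are
volunteers, one of them, $j$, is chosen with probability proportional to
$\chi_j$. He loses utility $\alpha_j$, the requester gains $\gamma_v$, and the
requester pays him a dollar if he has one. If $u_i^\ell$ is agent $i$'s utility
in round $\ell$, his total utility is
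\[
U_i=(1-\delta_i)\sum_{\ell\ge0}\hat\delta_i^{\,\ell}\,\E u_i^\ell,
\qquad \hat\delta_i=1-\frac{1-\delta_i}{n}.
\]

A \emph{state} is a vector $x\in\mathbb N^N$ of balances with sum $M$. Given
thresholds $\vec k=(k_t)$, with $k_t\in\mathbb N\cup\{\infty\}$, call agent $j$
\emph{solvent} if $x_j>0$ and \emph{willing} if $x_j<k_j$. In the threshold
profile $\vec k$, an able agent volunteers when he is willing and the requester
is solvent. Serving an insolvent requester is costly and leaves the state
unchanged, so we ignore deviations that do so. As in~\cite{KFH}, we consider
only vectors with $\sum_tf_tk_t>m$, which we call \emph{nontrivial}. A state is
\emph{admissible} if $x_j\le k_j$ for all $j$. Under the profile, the set of
admissible states is never left. Let $\eps_n(\vec k)$ be the supremum of what
any one agent can gain by deviating, that is, the least $\eps$ for which
$\vec k$ is an $\eps$-Nash equilibrium.

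\paragraph{The best-reply function.}
For nontrivial $\vec k$, let $\lambda$ be the unique number for which
\begin{equation}\label{eq:dstar}
d^*(t,u)=\frac{f_t(\lambda\omega_t)^u}{\sum_{u'=0}^{k_t}(\lambda\omega_t)^{u'}}
\quad(0\le u\le k_t)
\qquad\text{satisfies}\qquad\sum_{t,u}u\,d^*(t,u)=m.
\end{equation}
Consider a walk on $\{0,\dots,u\}$ that starts at $u$ and in each round steps
down with probability $p_d=\rho_t/N$ and, if it is below $u$, steps up with
probability $\lambda\omega_tp_d$. Let $J_u$ be its hitting time of $0$. Then
$\BR(\vec k)_t$ is the largest $u$ with
$\alpha_t\le\gamma_t\E\hat\delta_t^{J_u}$.\footnote{KFH write $p_d=\rho_t/n$.
The factor $h$ affects only our constants.} KFH~\cite[Section~5]{KFH} show that
$\BR$ is monotone and independent of $n$, and that its iterates from
$(\infty,\dots,\infty)$ decrease to its greatest fixed point $\vec k^*$. We use
their results only for this description of $\vec k^*$.

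\paragraph{Conventions.}
Constants, including those in $O(\cdot)$ and $\Theta(\cdot)$, may depend on
$h$, $m$, and $(f_t,\alpha_t,\beta_t,\gamma_t,\rho_t,\chi_t)_t$. \emph{They do
not depend on $n$, on the discount factors, or on the nontrivial vector
$\vec k$.} The positive constants $c$ and $C$ may change from line to line. We
write $e_j$ for the $j$th unit vector.

In each round we list the able agents in increasing order of independent
exponential variables with rates $\chi_j$. Choosing the first volunteer on the
list gives the correct selection probabilities. Let $P$ be the transition
matrix of the state under the profile.

It is convenient to let rounds occur at the points of an independent Poisson
process of rate $N$. The state $x(s)$ at time $s$ then has generator
$\Lg=N(P-I)$. When an agent $i$ is fixed, we drop the subscript from
$\alpha_i,\gamma_i,\rho_i$ and define $r$ by $N/(N+r)=\hat\delta_i$. If round
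$\ell$ occurs at time $s_\ell$, then $\E e^{-rs_\ell}=\hat\delta_i^{\ell+1}$.
Hence
\begin{equation}\label{eq:cont}
U_i=\frac rh\,\E\sum_\ell e^{-rs_\ell}u_i^\ell,
\qquad\text{and}\qquad h(1-\delta_i)\le r\le2h(1-\delta_i)
\ \text{ if }\delta_i\ge\tfrac12 .
\end{equation}

\section{Analyzing the Flow of Money}\label{sec:money}

Fix a nontrivial $\vec k$. In this section the chain may also be run with fewer
than $M$ dollars. Put
\[
p(x)=\frac1N\sum_j\rho_j\one\{x_j>0\},\qquad
w(x)=\frac1N\sum_j\beta_j\chi_j\one\{x_j<k_j\},\qquad
\nu_t(x)=\beta_t\chi_t\frac{p(x)}{w(x)}.
\]
We first estimate an agent's chance of getting a job. The proofs omitted from
this section are in Appendix~\ref{app:money}.

\begin{lemma}\label{lem:rates}
At least $cN$ agents are willing, so $w(x)\ge c$. Given the requester $v$, a
willing agent $j\ne v$ is the first willing agent on the list with probability
\[
R_x(v,j)=\frac{\beta_j\chi_j}{Nw(x)}\,e^{O(1/N)}.
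\]
Two given agents are the first two willing agents on the list with probability
$O(N^{-2})$. The list has no willing agent with probability $O(1/N)$. These
probability estimates remain valid if the willingness of one agent is reversed.
\end{lemma}

Thus a willing agent of type $t$ earns at rate $\nu_t(x)+O(1/N)$, and a solvent
one spends at rate $\rho_t+O(1/N)$.

In some states $\nu_t>\rho_t$, so balances of type $t$ drift upward. This
cannot last, because all agents of a type earn at nearly the same rate and
money is limited. A bounded correction term captures this. Choose a constant
$q\in(0,1)$ with $q\nu_t(x)\le\rho_t/2$ for all $t$ and $x$. Write
$\langle\cdot\rangle_t$ for the average over agents $j$ of type $t$, and define
\[
\Phi_t(x)=\Big\langle\sum_{u=1}^{x_j}(1-q^u)\Big\rangle_t,
\qquad g_t(x)=\big(\rho_t-q\nu_t(x)\big)\langle q^{x_j}\rangle_t .
\]
Then $0\le\Phi_t\le m/f_t$. Jensen's inequality gives
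$\langle q^{x_j}\rangle_t\ge q^{m/f_t}$, so $2\eta\le g_t\le\rho_t$ for a
constant $\eta>0$.

\begin{lemma}\label{lem:drift}
If $j$ has type $t$, $k_t\ge1$, and $x_j>0$, then
\begin{equation}\label{eq:drift}
\Lg(x_j-\Phi_t)=-g_t(x)-\nu_t(x)\one\{x_j\ge k_t\}+O(1/N+1/k_t).
\end{equation}
There are positive constants $\theta,\kappa,K_0,N_0$ and functions $F_j$, with
$ce^{\theta x_j}\le F_j(x)\le e^{\theta x_j}$, such that
\begin{enumerate}
\item[(a)] $\Lg F_j\le-\kappa F_j$ whenever $x_j>0$, $k_j\ge K_0$, and
$N\ge N_0$;
\item[(b)] $\Lg F_j\le-\kappa F_j+C$ always, and hence
$\E_xe^{\theta x_j(s)}\le C(1+e^{\theta x_j-\kappa s})$.
\end{enumerate}
The last bound also holds if one agent $i$ with $k_i\ge K_0$ deviates
arbitrarily.
\end{lemma}

We enlarge $N_0$ when necessary.

Next we follow a single dollar. Let $z$ have $M-1$ dollars, and run the chains
from $z$ and from $z+e_a$ with the same requesters and lists. We say that agent
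$a$ holds the \emph{tag}. The two chains make the same trade except in two
cases.
\begin{itemize}
\item The tag is \emph{spent}. Here $z_a=0$, agent $a$ is the requester, and
some $j$ serves him in the richer chain only. The tag moves to $j$.
\item The tag \emph{overflows}. Here $z_a=k_a-1$, and $a$ gets the job in the
poorer chain but is unwilling in the richer one. The tag moves to the next
willing agent on the list, or to the requester if there is none.
\end{itemize}
So the chains are always of the form $z(s)$ and $z(s)+e_{a(s)}$. By
Lemma~\ref{lem:rates},
\begin{equation}\label{eq:land}
\text{the tag jumps to any given agent at rate at most }C/N.
\end{equation}

Call the transfer of one dollar a \emph{move}. The construction shows that two
states one move apart, run with the same requesters and lists, stay at most one
move apart.

\begin{lemma}\label{lem:var}
Suppose that a move changes the function $f$ by at most $1$. Then a move of the
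initial state changes $\E\int_0^sf(x(s'))\,ds'$ by at most $s$. From a fixed
initial state, this integral has variance at most $Ns^3$, and the value of $f$
after $\ell$ rounds has variance at most $\ell$.
\end{lemma}

\begin{proof}
The first claim follows from the coupling. It implies that the Doob martingale
of the integral has jumps of size at most $s$, and these occur at rate at most
$N$. In discrete time, each of the $\ell$ martingale increments likewise has
variance at most $1$.
\end{proof}

With a better coupling, the effect of a move disappears altogether. Define
\[
\Lambda(z,a,b)=e^{\theta z_a}+e^{\theta z_b}+\frac1N\sum_je^{\theta z_j}.
\]

\begin{lemma}\label{lem:meet}
Let $N\ge N_0$. The tagged processes started from $(z,a)$ and $(z,b)$ have a
Markovian coupling, with a common $z(s)$, in which the tags stay together from
their first meeting time $\tau$ on, and
\[
\Pr(\tau>s)\le C\Lambda(z,a,b)e^{-cs}.
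\]
In particular, $\E\tau\le C(1+\log\Lambda(z,a,b))\le CM$. The same tail bound
holds in discrete time after $\ell$ rounds, with $s=\ell/N$.
\end{lemma}

\section{Existence and Accuracy of Equilibria}\label{sec:eq}

Fix an agent $i$, and let $V(x)=\E_x\sum_\ell e^{-rs_\ell}u_i^\ell$ when
everyone follows $\vec k$. Suppose that $v\ne i$ makes a request in state
$z+e_v$. Agent $i$'s decision matters only if he is on the list ahead of all
other willing agents. Call such a round \emph{decisive}. If he declines, the
dollar ends up with some agent $j\ne i$, possibly $v$. His advantage from
volunteering is
\[
D(z,j)=V(z+e_i)-\alpha-V(z+e_j).
\]
We use the standard policy-comparison identity, obtained by applying Dynkin's
formula to $e^{-rs}V(x(s))$ under a deviating strategy and using the Bellman
equation for $V$. It says that the gain from any deviation is
\begin{equation}\label{eq:gain}
\frac rh\,\E\sum_\ell\pm e^{-rs_\ell}D(z,j).
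\end{equation}
The expectation is under the deviation. The sum is over the decisive rounds in
which $i$ departs from his threshold, $(z,j)$ refers to that round, and the
sign is $+$ if he volunteers.

To estimate $D$, start the chain $y(s)$ at $y=z+e_i$, with the tag at $i$. Let
$J$ be the first time that $y_i(s)=0$. Let $\sigma$ be the first time that the
tag leaves $i$, and let $A$ be the event that it leaves by being spent. Then
$\sigma\le J$, with equality on $A$. Spending the tag is worth $\gamma$, and an
overflow saves the cost $\alpha$ of a job. We therefore put
\begin{equation}\label{eq:G}
G(y)=\E\big[e^{-r\sigma}(\gamma\one_A+\alpha\one_{A^c})\big]-\alpha
=\E[\gamma e^{-rJ}-\alpha;A]-\alpha\E[1-e^{-r\sigma};A^c].
\end{equation}
The lemmas of this section are proved in Appendix~\ref{app:eq}.

\begin{lemma}\label{lem:value}
If $N\ge N_0$ and $j\ne i$, then
$|D(z,j)-G(z+e_i)|\le(C/N)\min(\E\tau,1/r)$, where $\tau$ is the meeting time
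of tags started at $i$ and $j$. In particular, $|D|\le C$.
\end{lemma}

A patient agent with little money thus strictly prefers to work, unless the
state is very unusual. By Lemma~\ref{lem:drift}, no strategy gives him more
than an exponentially small chance of being rich. This yields the next lemma.

\begin{lemma}\label{lem:large}
No deviation gains agent $i$ more than $C\exp(-c\min(N,k_i,1/r))$.
\end{lemma}

This bound is too weak when $N$ is small compared with $1/r$. In that range one
agent can hold a sizeable share of all the money, and so reduce the demand for
his own work. A monotonicity argument shows that he should work anyway.

\begin{lemma}\label{lem:small}
There is a constant $c_1>0$ such that, if $M\le\min_tk_t$ and $rM\le c_1$, then
$D(z,j)>0$ for all $z$ and all $j\ne i$.
\end{lemma}

To apply these lemmas to $\vec k^*$, we need its entries to be large. Recall
that $\Delta=\max_t(1-\delta_t)$.

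\begin{lemma}\label{lem:kstar}
If $\Delta$ is sufficiently small, then $\min_tk^*_t\ge c/\Delta$.
\end{lemma}

We turn to the lower bound. When a few agents hold all the money, jobs are
scarce for a long time, and it pays to save more than usual. In a large
population, no single threshold suits both this situation and the ordinary one.

\begin{lemma}\label{lem:mistake}
Suppose that $r$ is sufficiently small and $Nr$ is sufficiently large. Then
there are an admissible state $x$ and a solvent agent $v\ne i$ such that either
\begin{itemize}
\item $x_i=k_i$ and $D(x-e_v,j)\ge c$ for all $j\ne i$; or
\item $x_i<k_i$ and $D(x-e_v,j)\le-c$ for all $j\ne i$.
\end{itemize}
\end{lemma}

Such a state may be rare, but a time-reversal argument limits how rare.

\begin{lemma}\label{lem:reach}
If $N\ge N_0$, there is a round $\ell_0\le CN^2$ in which every admissible
state has probability at least $e^{-CN}$.
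\end{lemma}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There are constants $c,C,\Delta_0>0$, independent of $n$ and of the discount
factors, such that the following hold whenever
$\Delta=\max_t(1-\delta_t)\le\Delta_0$.
\begin{enumerate}
\item[(a)] The vector $\vec k^*$ is nontrivial, and
$\eps_n(\vec k^*)\le e^{-c/\Delta}$ for every $n$. More generally, for every
$n$ and every nontrivial $\vec k$,
\[
\eps_n(\vec k)\le C\exp\big(-c\min(\textstyle\min_tk_t,\,1/\Delta)\big).
\]
\item[(b)] If $n\le c/\Delta$, then $\vec k^*$ is an exact subgame-perfect
equilibrium.
\item[(c)] If $n\ge C/\Delta$, then $\eps_n(\vec k)\ge e^{-Cn}$ for every
nontrivial $\vec k$.
\end{enumerate}
Consequently,
\[
\sup_n\ \inf_{\vec k\ \mathrm{nontrivial}}\eps_n(\vec k)=e^{-\Theta(1/\Delta)}.
\]
\end{theorem}

\begin{proof}
Take $\Delta_0\le1/2$, so that every agent has $r\le2h\Delta$
by~\eqref{eq:cont}. Put $K=\min(\min_tk_t,1/\Delta)$ and
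$c_2=\min(1,c_1/(2h))$.

If $M\le c_2K$, then Lemma~\ref{lem:small} applies to every agent. The profile
tells every able agent to volunteer for every solvent requester, and $D>0$
says that this is optimal at every decision node. By~\eqref{eq:gain}, applied
from any state, the profile is a subgame-perfect equilibrium. If $M>c_2K$, then
$\min(N,k_i,1/r)\ge cK$ for every $i$, and Lemma~\ref{lem:large} applies. This
proves the general bound in (a). For $\vec k^*$ we have $K\ge c/\Delta$ by
Lemma~\ref{lem:kstar}. After decreasing $c$ and $\Delta_0$, we obtain (b) and
the rest of (a).

For (c), choose $i$ with $1-\delta_i=\Delta$. Take $x$ and $v$ from
Lemma~\ref{lem:mistake}, and $\ell_0$ from Lemma~\ref{lem:reach}. Let $i$
follow his threshold, except that he does the opposite in round $\ell_0$ if the
state is $x$ and the requester is $v$. Given the state $x$, the round is
decisive with requester $v$ with probability at least $c/N^2$. His gain is
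therefore at least
\[
\Delta\,(1-\Delta/n)^{\ell_0}\,e^{-CN}\,c/N^2 .
\]
This is at least $e^{-C'n}$, since $\Delta\ge1/n$ and $\ell_0\le CN^2$.

The final assertion follows from (a), and from (c) with
$n=\lceil C/\Delta\rceil$.
\end{proof}

In the terms of the original theorem, let $\delta^*_\eps$ be the least number
such that a nontrivial threshold $\eps$-Nash equilibrium exists for all $n$
whenever all $\delta_t>\delta^*_\eps$. Theorem~\ref{thm:main} shows that
\[
\delta^*_\eps=1-\Theta\big(1/\log(1/\eps)\big)\qquad\text{as }\eps\to0 .
\]

\section{Speed of Convergence}\label{sec:mix}

Lemma~\ref{lem:meet} also settles the conjecture of~\cite[Section~6]{KFH}. Let
$x^\ell$ be the state after $\ell$ rounds. Let $d^x(t,u)$ be the fraction of
agents who have type $t$ and hold $u$ dollars in state $x$. The \emph{mixing
time} is the first $\ell$ at which the law of $x^\ell$ is within $1/4$ of the
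stationary law in total variation, from every admissible initial state.

\begin{theorem}\label{thm:mix}
Let $\vec k$ be nontrivial and let $N\ge N_0$.
\begin{enumerate}
\item[(a)] The chain on admissible states has a unique stationary law, and its
mixing time is
\[
\Theta\Big(N\big(\log N+\min(\textstyle\max_tk_t,\,M)\big)\Big).
\]
\item[(b)] Suppose that $\vec k$ is finite, and let $\eps>0$. There are $B$ and
$n_\eps$, depending on $\vec k$ and $\eps$, such that
$\Pr(\|d^{x^\ell}-d^*\|_1>\eps)<\eps$ for all $n\ge n_\eps$, all $\ell\ge BN$,
and all admissible initial states.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:mix}. Part (b) confirms the constant number
of rounds per agent that KFH saw in simulations. The logarithm in (a) reflects
the wait until almost every agent has traded.

\section{Discussion}\label{sec:disc}

The thresholds computed by KFH need no adjustment as a system grows. The
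incentive to deviate from them is exponentially small in the agents' horizon
$1/\Delta$ at every population size.

We have not determined the constants in Theorem~\ref{thm:main}, or whether
exact equilibria disappear at a single critical value of $n\Delta$. Our bounds
on the error match for the worst $n$. For an individual $n$ much larger than
$1/\Delta$, they leave the best error between $e^{-Cn}$ and $e^{-c/\Delta}$.

The initial allocation enters part (a) of the theorem only through a bound on
$\E e^{\theta x_j(0)}$, and it does not enter part (b). Both parts also hold if
agents see less of the history, provided that they can still follow their
thresholds. Part (c) does use the assumption that agents see one another's
balances. It would be interesting to know whether exact threshold equilibria
survive in large populations when balances are private.

\appendix

\section{Proofs from Section~\ref{sec:money}}\label{app:money}

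\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Let $K_1=\lceil(m+1)/\min_tf_t\rceil$ and $k'_t=\min(k_t,K_1)$. Then
$\sum_tf_tk'_t-m$ is a positive multiple of $1/h$. Hence
$\sum_j(k'_j-x_j)^+\ge N/h$, and at least $N/(hK_1)$ agents are willing.

The other claims are trivial for bounded $N$, so let $N$ be large. We have
$R_x(v,j)=\beta_j\chi_j\E[1/Y]$, where $Y$ is $\chi_j$ plus the total weight of
the able and willing agents other than $v$ and $j$. Now $\E Y=Nw(x)+O(1)$,
$\Var Y\le CN$, and $Y\ge c$. Hoeffding's inequality gives
$\Pr(Y<\E Y/2)\le e^{-cN}$. Therefore
\[
\E\frac1Y=\frac1{\E Y}+\E\frac{(Y-\E Y)^2}{Y(\E Y)^2}
=\frac1{Nw(x)}+O(N^{-2}).
\]
The probability that $j$ and $j'$ come first and second is at most
$C\E(1+Y')^{-2}$, where $Y'$ counts the remaining able and willing agents. This
is $O(N^{-2})$ by the same tail bound. The list has no willing agent with
probability at most $(1-\min_t\beta_t)^{cN-1}$. Finally, reversing one agent's
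willingness changes $\E Y$ and $\E Y'$ only by $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
For a willing agent of type $t$ with $u$ dollars, the corresponding term in the
average $\Phi_t$ has drift
\[
\nu_t(1-q^{u+1})-\rho_t(1-q^u)+O(1/N)
=\nu_t-\rho_t+(\rho_t-q\nu_t)q^u+O(1/N).
\]
This includes the case $u=0$. The fraction of agents of type $t$ who are
unwilling is at most $m/(f_tk_t)$. Hence
$\Lg\Phi_t=\nu_t-\rho_t+g_t+O(1/N+1/k_t)$. For $x_j>0$ we also have
$\Lg x_j=\nu_t\one\{x_j<k_t\}-\rho_t+O(1/N)$, and \eqref{eq:drift} follows.

Choose $K_0$ and $N_0$ so that the error in \eqref{eq:drift} is at most $\eta$
when $k_t\ge K_0$ and $N\ge N_0$. In that case put
$F_j=e^{\theta(x_j-\Phi_t)}$. The process $x_j-\Phi_t$ has jumps of size $O(1)$
at rate $O(1)$, and otherwise jumps of size $O(1/N)$ at rate at most $N$. So
for $\theta\le1$ and $x_j>0$,
\[
\Lg F_j\le(-\theta\eta+C\theta^2)F_j .
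\]
A small $\theta$ gives (a). When $x_j=0$, both $F_j$ and $\Lg F_j$ are bounded,
which gives the drift bound in (b).

In the remaining cases put $F_j=e^{\theta x_j}$. If $N\ge N_0$ and $k_j<K_0$,
then at balances $x_j\ge K_0$ agent $j$ earns nothing and spends at rate at
least $\rho_j/2$. At smaller balances $F_j$ and $\Lg F_j$ are bounded. If
$N<N_0$, they are bounded in every state. Thus the drift bound in (b) always
holds, and the moment bound follows by Gronwall's inequality.

Suppose now that $i$ deviates. Given the past, any agent's chance of getting a
job lies between its values when $i$ always volunteers and when he never does.
By Lemma~\ref{lem:rates}, the drifts of $\Phi_t$ and of $x_j$ for $j\ne i$
change by $O(1/N)$. Agent $i$ himself earns at rate at most $\nu_i+O(1/N)$. All
the upper bounds above therefore hold for the conditional drifts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
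Use common requesters and lists, with one exception. Suppose that $a\ne b$ and
$z_a=z_b=0$. Requests by $a$ or $b$ then leave $z$ unchanged, and send the
respective tag to $j$ at rate $\rho_aR_z(a,j)$ or $\rho_bR_z(b,j)$. For each
willing $j\notin\{a,b\}$, let both tags jump to $j$ together at the smaller of
these rates, and let the remaining jumps occur separately. Each tagged process
keeps its rates. By Lemma~\ref{lem:rates}, joint jumps have total rate at least
$c$ in such states.

Let $\bar F=N^{-1}\sum_jF_j$ and $\Psi(z,a,b)=F_a(z)+F_b(z)+B\bar F(z)$. One
round multiplies each $F_j$ by at most $C$. So, by \eqref{eq:land}, the motion
of the tags adds at most $C\bar F$ to the drift of $\Psi$. For a large constant
$B$, Lemma~\ref{lem:drift}(b) then shows that $\Psi$ has drift at most
$-\kappa\Psi/2+C$. Let $Q$ be the transition kernel over one unit of time,
killed when the tags meet. Then $Q\Psi\le e^{-\kappa/2}\Psi+C_1$ for some
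constant $C_1$. Choose a constant $\Psi_0$ such that $Q\Psi\le(1-c)\Psi$
whenever $\Psi>\Psi_0$.

If $\Psi\le\Psi_0$, then $z_a+z_b\le C$. The events that change
$(a,b,z_a,z_b)$ have total rate at most $C$. Among them, the following has rate
at least $c$: one of $a,b$ pays a third agent in the chain $z$ or, if
$z_a=z_b=0$, the tags jump together. After $z_a+z_b+1$ consecutive events of
this kind, the tags have met. Hence $Q1\le1-c_0$ on $\{\Psi\le\Psi_0\}$, for a
constant $c_0>0$.

Put $\Psi'=\Psi+2C_1/c_0$. On $\{\Psi\le\Psi_0\}$ we have
$Q\Psi'\le e^{-\kappa/2}\Psi+(1-c_0/2)(2C_1/c_0)$. Elsewhere
$Q\Psi'\le\Psi'-c\Psi$. So $Q\Psi'\le(1-c)\Psi'$ everywhere. Since
$c\le\Psi'\le C\Lambda$, iteration gives the tail bound. Integrating
$\min(1,C\Lambda e^{-cs})$ gives the bound on $\E\tau$.

The coupled process has total jump rate at most $N$. It is therefore a
discrete-time coupling of two copies of $P$, run on an independent Poisson
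clock of rate $N$. With probability at least $1/2$, this clock rings at most
$\ell$ times by time $\ell/(2N)$. So the discrete coupling takes more than
$\ell$ rounds with probability at most $2\Pr(\tau>\ell/(2N))$.
\end{proof}

\section{Proofs from Section~\ref{sec:eq}}\label{app:eq}

We begin with some consequences of Lemma~\ref{lem:drift}(a). Let $N\ge N_0$ and
$k_i\ge K_0$. Then $e^{\kappa(s\wedge J)}F_i(y(s\wedge J))$ is a
supermartingale. By Jensen's and Markov's inequalities,
\begin{equation}\label{eq:hit}
\E J\le Cy_i,\qquad
\Pr\big(J>s,\ y_i(s)\ge k_i\big)\le Ce^{\theta(y_i-k_i)-\kappa s}.
\end{equation}
The tag overflows from $i$ at rate at most $C$, and only while $y_i(s)=k_i$.
Integrating \eqref{eq:hit} gives
\begin{equation}\label{eq:over}
\Pr(A^c)+\E[\sigma;A^c]\le Ce^{\theta(y_i-k_i)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Use the coupling of Lemma~\ref{lem:meet}, and compare $i$'s payoff in each of
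the two richer chains with his payoff in $z(s)$. They differ only when the
relevant tag arrives at $i$ or leaves him. An arrival contributes $-\alpha$ (an
extra job) or $-\gamma$ (an unserved request). A departure contributes $\gamma$
if the tag is spent and $\alpha$ if it overflows.

The initial stay of the first tag contributes $G(z+e_i)+\alpha$ in expectation.
Any other stay at $i$, starting at time $s$, contributes at most
$\gamma e^{-rs}$ in absolute value. Stays that start after $\tau$ are common to
the two tags and cancel. By \eqref{eq:land}, the remaining stays contribute at
most $(C/N)\E\int_0^\tau e^{-rs}ds$. The last claim follows from
$\E\tau\le CM$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $K=\min(N,k_i,1/r)$. By Lemma~\ref{lem:rates}, $|U_i|\le C$ under any
deviation. We may therefore assume that $K$ exceeds a large constant.

Let $\xi\in(0,\theta/4)$ be a small constant, and suppose that
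$\Lambda(z,i,j)\le e^{\xi K}$. Then $y=z+e_i$ satisfies
$y_i\le1+\xi K/\theta\le k_i/2$. By \eqref{eq:G}, \eqref{eq:hit}, and
\eqref{eq:over},
\[
G(y)\ge\gamma\big(1-\Pr(A^c)-r\E J\big)-\alpha
\ge\gamma-\alpha-Ce^{-\theta K/2}-C\xi-C/K .
\]
By Lemmas~\ref{lem:meet} and~\ref{lem:value}, $D(z,j)$ differs from $G(y)$ by
at most $C(1+\xi K)/N\le C\xi+C/K$. So for small $\xi$ and large $K$ we have
$D(z,j)>0$. The threshold strategy volunteers here, so departing from it
contributes a negative term to \eqref{eq:gain}.

All other terms have $|D|\le C$. Decisive rounds with a given $j$ occur at rate
at most $C/N$, and in such a round $z$ is coordinatewise at most the current
state. The gain is thus at most
\[
Cr\int_0^\infty e^{-rs}\frac1N\sum_{j\ne i}
\Pr\big(\Lambda(x(s),i,j)>e^{\xi K}\big)\,ds .
\]
Initial balances are binomial, so $\E e^{\theta x_j(0)}\le\exp(m(e^\theta-1))$.
Lemma~\ref{lem:drift} now gives $\E\Lambda(x(s),i,j)\le C$ for all $s$, under
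any deviation. Markov's inequality bounds the gain by $Ce^{-\xi K}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Since all thresholds are at least $M$, everyone else is willing whenever the
requester is solvent. A solvent requester $v$ therefore passes a dollar to $j$
with a probability $R(v,j)$ that does not depend on the state. Here $R(v,v)$ is
the probability that nobody is able to serve, and $R(v,j)=\Theta(1/N)$ for
$j\ne v$.

Let $S(s)$ count the requests of $i$ served by time $s$, and put
\[
H(x)=\E_x\int_0^\infty e^{-rs}dS(s),\qquad
X(x)=r\int_0^\infty e^{-rs}\E_xx_i(s)\,ds .
\]
By time $s$, agent $i$ has done $S(s)+x_i(s)-x_i(0)$ jobs. Integration by parts
gives $V(x)=(\gamma-\alpha)H(x)-\alpha X(x)+\alpha x_i$. Fix $z$, and let
$\psi(j)=H(z+e_i)-H(z+e_j)$. For $j\ne i$,
\begin{equation}\label{eq:split}
D(z,j)=(\gamma-\alpha)\psi(j)-\alpha\big(X(z+e_i)-X(z+e_j)\big).
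\end{equation}
If $N\ge N_0$, the last difference is at most $r\E\tau\le CrM$. The values
$N<N_0$ give finitely many irreducible chains. Each converges exponentially
fast, so for these the difference is at most $Cr$. It remains to prove that
$\psi(j)\ge c$ when $rM\le1$.

\emph{Step 1: an extra request by another agent does not decrease $H$.} We
claim that, if $j\ne i$ and $x_j>0$, then
\begin{equation}\label{eq:mono}
H(x)\le\sum_bR(j,b)H(x-e_j+e_b).
\end{equation}
Give each agent $v$ a Poisson clock of rate $\rho_v$ and an independent
sequence of recipients drawn from $R(v,\cdot)$. When his clock rings and he is
solvent, he pays the next recipient in his sequence. Run two copies from $x$
with the same clocks and sequences, but let $j$ make his first payment at time
$0$ in the second copy.

At all times, every agent has used at least as many entries in the second copy
as in the first. Indeed, suppose that this holds just before $v$'s clock rings,
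and that $v$ has used equally many entries in both. He has then received at
least as many payments in the second copy. So he is solvent there if he is
solvent in the first copy, and the property is preserved. Thus $S(s)$ is at
least as large in the second copy for every $s$. Since
$H=r\int_0^\infty e^{-rs}\E S(s)\,ds$, this proves \eqref{eq:mono}.

\emph{Step 2: $\psi$ is large on average.} Let $y=z+e_i$, and let
$\rho'=\rho(1-R(i,i))\ge c$ be the rate at which $i$ is served while solvent.
The Bellman equation is $rH(y)=\rho'+\Lg H(y)$. By \eqref{eq:mono}, requests by
agents other than $i$ contribute nonnegative terms to $\Lg H(y)$. Hence
\[
\rho\sum_bR(i,b)\psi(b)\ge\rho'-rH(y)
=\rho'r\int_0^\infty e^{-rs}\Pr(y_i(s)=0)\,ds .
\]
For $s\ge CM$, Lemma~\ref{lem:drift}(b) shows that $y_i(s-1)\le C$ with
probability at least $1/2$. With probability at least $c$, agent $i$ then
spends everything and earns nothing in the next unit of time. So the right side
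is at least $ce^{-CrM}\ge c$.

\emph{Step 3: $\psi$ is large everywhere off $i$.} Taking $x=z+e_j$ in
\eqref{eq:mono} gives $\psi(j)\ge\sum_bR(j,b)\psi(b)$ for $j\ne i$. Since
$\psi(i)=0$ and $R(j,i)>0$, the function $\psi$ cannot have a negative minimum.
The same inequality now gives $\psi(j)\ge(c/N)\sum_{b\ne j}\psi(b)$. Therefore
\[
\psi(j)\ge\frac cN\sum_b\psi(b)\ge c\sum_bR(i,b)\psi(b)\ge c .
\]
By \eqref{eq:split}, $D(z,j)\ge c-CrM$, which is positive when $rM$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kstar}]
The mean of a truncated geometric distribution increases with its ratio and
with its truncation point. Fix an integer $K_2>2m/\min_tf_t$. With truncation
point $K_2$ and ratio $1$, the mean exceeds $m/\min_tf_t$. By continuity, the
same is true for some ratio $1-c$. Hence \eqref{eq:dstar} forces
$\lambda\omega_t\le1-c$ for every $t$ whenever $\min_tk_t\ge K_2$.

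The walk defining $\BR$ then has downward drift at least $cp_d$, so
$\E J_u\le CNu$. It follows that
$\E\hat\delta_t^{J_u}\ge1-(\Delta/n)\E J_u\ge1-C\Delta u$. Thus every entry of
$\BR(\vec k)$ is at least $\lfloor c/\Delta\rfloor$, which exceeds $K_2$ for
small $\Delta$. By induction, this bound holds for all iterates of $\BR$ from
$(\infty,\dots,\infty)$, and so for $\vec k^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mistake}]
Let $t$ be the type of $i$, and write $k=k_t$ and $g=g_t$. In this proof,
$o(\cdot)$ refers to $r\to0$ and $Nr\to\infty$, uniformly in everything else.
By Lemma~\ref{lem:value}, $D(x-e_v,j)=G(y)+o(1)$, where $y=x-e_v+e_i$. It
suffices to prove the claim with $G(y)$ in place of $D$. Choose a constant $L$
such that $(\rho/(\rho+r))^{L/r}\le\alpha/(2\gamma)$ for all $r\le1$. Note that
$L/r=o(M)$.

\emph{Case 1: $k<K_0$.} Take any admissible $x$ with $x_i=k$, and any solvent
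$v\ne i$. Agent $i$ never has more than $K_0$ dollars in $y(s)$. So in each
unit of time that he begins with the tag, he spends it with probability at
least $c$. Hence $\Pr(A)\ge c$ and $\E\sigma\le C$. It follows that
$G(y)\ge(\gamma-\alpha)\Pr(A)-\gamma r\E\sigma\ge c$.

\emph{Case 2: $k>2L/r$.} Give $i$ exactly $\lfloor L/r\rfloor$ dollars, and
distribute the rest admissibly among the other agents of type $t$. Let $v\ne i$
be solvent. By \eqref{eq:over}, $\Pr(A^c)=o(1)$. Reaching zero takes at least
$L/r$ requests by $i$, so $\E e^{-rJ}\le\alpha/(2\gamma)$. Thus
$G(y)\le-\alpha/2+o(1)$.

\emph{Case 3: $K_0\le k\le2L/r$.} Let $s_*=r^{-1}\log(\gamma/\alpha)$ be the
delay at which a dollar exactly repays the work of earning it. Then
$k\le Cs_*$ and $s_*=o(N)$. Define
\[
\mu(x)=\E_x\int_0^{s_*}g(x(s))\,ds-k .
\]
In view of \eqref{eq:drift}, the sign of $\mu$ should tell whether an agent
with $k$ dollars runs out before or after time $s_*$. We first find a state in
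which $\mu$ is far from zero, and then justify this interpretation.

\emph{Step 1: there are a constant $\zeta>0$ and an admissible $x'$ with
$|\mu(x')|\ge\zeta s_*$.} Suppose instead that $|\mu|<\zeta s_*$ on all
admissible states, where $\zeta\le\eta$ is chosen below. Since $g\ge2\eta$, we
get $k\ge\eta s_*$. In particular $k$ is large, so there is an admissible state
in which $\lceil M/k\rceil$ agents of type $t$ hold all the money. Start the
chain there, and put
\[
\Gamma(s)=\E\int_0^s\big(\rho-g(x(s'))\big)\,ds'.
\]
By the Markov property, $\Gamma(s+s_*)-\Gamma(s)$ is within $\zeta s_*$ of
$\rho s_*-k$ for every $s\ge0$. Hence, for every positive integer $B$ and every
$\xi>0$,
\begin{equation}\label{eq:period}
\Gamma(Bs_*+\xi s_*)-\Gamma(Bs_*)\le\Gamma(\xi s_*)+2B\zeta s_* .
\end{equation}

The definition of $g$ gives
$q\nu_t\le\rho-g\le q\nu_t+\rho\langle\one\{x_j>0\}\rangle_t$. So $\rho-g$ is
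within constant factors of the fraction of agents who are solvent. By time $s$,
the original holders have paid out at most $\rho s\lceil M/k\rceil$ dollars in
expectation. The expected solvent fraction is therefore at most $C(1+s)/k$, and
\[
\Gamma(\xi s_*)\le C\xi+C\xi^2s_* .
\]
Next fix a constant $B$ with $\kappa Bs_*\ge\theta k$. For $s\ge Bs_*$,
Lemma~\ref{lem:drift}(b) gives $\E[N^{-1}\sum_jx_j(s)^2]\le C$. By the
Cauchy--Schwarz inequality, the expected solvent fraction is then at least
$m^2/C$. So the left side of \eqref{eq:period} is at least $c\xi s_*$, and
\[
c\xi\le C\xi/s_*+C\xi^2+2B\zeta .
\]
The constants here do not depend on $\xi$ or $\zeta$. Choosing first $\xi$ and
then $\zeta$ small gives a contradiction for large $s_*$.

\emph{Step 2: the threshold is wrong near $x'$.} By at most $k$ moves, change
$x'$ into an admissible state $x$ with $x_i=k$ if $\mu(x')>0$, and with
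$x_i=k-1$ if $\mu(x')<0$. Since $k<M$, some $v\ne i$ is solvent in $x$. Start
from $y=x-e_v+e_i$, so that $y_i\in\{k,k+1\}$, and put
$Z(s)=\int_0^sg(y(s'))\,ds'$. A move changes $g$ by $O(1/N)$.
Lemma~\ref{lem:var} therefore gives
\begin{equation}\label{eq:Z1}
\E|Z(s_*)-k-\mu(x')|\le Cs_*k/N+C\sqrt{s_*^3/N}=o(s_*).
\end{equation}

Now apply Dynkin's formula to $y_i(s)-\Phi_t(y(s))$ on $[0,J]$, using
\eqref{eq:drift}. The total change is $-k+O(1)$. By \eqref{eq:hit}, we have
$\E J\le Ck$, and the expected time spent at $y_i(s)\ge k$ before $J$ is
$O(1)$. So the terms of \eqref{eq:drift} other than $-g$ contribute $O(1)$ in
expected absolute value. The martingale term has second moment at most $C\E J$.
Thus
\begin{equation}\label{eq:Z2}
\E|Z(J)-k|\le C\sqrt k=o(s_*).
\end{equation}

By \eqref{eq:Z1} and \eqref{eq:Z2}, with probability $1-o(1)$ the difference
$Z(s_*)-Z(J)$ has the sign of $\mu(x')$ and absolute value at least
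$\zeta s_*/2$. Since $0<g\le\rho$, the difference $s_*-J$ then has this sign
and absolute value at least $\zeta s_*/(2\rho)$. Consequently
\[
\gamma e^{-rJ}-\alpha=\alpha\big(e^{r(s_*-J)}-1\big)
\]
has the sign of $\mu(x')$ and absolute value at least $c$, with probability
$1-o(1)$.

Also $\Pr(A)\ge c$. Indeed, for any constant $B'$, with probability bounded
below agent $i$ makes $\min(y_i,B')$ payments before he next earns or the tag
overflows. At that point either $A$ has occurred or, if $B'$ is large,
\eqref{eq:over} shows that it will occur with probability at least $1/2$.
Finally, the last term of \eqref{eq:G} is $O(r)$ by \eqref{eq:over}. So $G(y)$
has the sign of $\mu(x')$ and $|G(y)|\ge c$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Let $W(x)=\prod_j\omega_j^{x_j}$, the weight used by KFH. Suppose that $x$ and
$x'=x-e_v+e_j$ are distinct admissible states. Lemma~\ref{lem:rates} gives
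\[
P(x,x')=\frac{\rho_v\beta_j\chi_j}{N^2w(x)}e^{O(1/N)},\qquad
P(x',x)=\frac{\rho_j\beta_v\chi_v}{N^2w(x')}e^{O(1/N)}.
\]
Since $w(x')/w(x)=e^{O(1/N)}$, we have
$W(x')P(x',x)\ge e^{-C/N}W(x)P(x,x')$.\footnote{Detailed balance with respect
to $W$ is exact when the weights $\chi_t$ agree. Otherwise it is only
approximate, because $\E[1/Y]$ in the proof of Lemma~\ref{lem:rates} depends on
$\chi_j$. We never assume reversibility.} Multiply along paths, and use
$W(x)/W(x')\ge e^{-CN}$. For all admissible $x$ and $x'$ this gives
\begin{equation}\label{eq:reverse}
P^\ell(x',x)\ge e^{-CN-C\ell/N}P^\ell(x,x').
\end{equation}

Lemma~\ref{lem:drift}(b) says that $PF_j\le(1-\kappa/N)F_j+C/N$. Take
$\ell_0=\lceil\theta MN/\kappa\rceil$. After $\ell_0$ rounds from any
admissible $x$, every $F_j$ has expectation at most $C$. So with probability at
least $1/2$ the chain is then in the set $\Omega$ of admissible states $x'$
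with $\sum_j(x'_j)^2\le CN$. Each $x'\in\Omega$ has initial probability
\[
\frac{M!}{N^M\prod_jx'_j!}\ge(m/e)^Me^{-\sum_j(x'_j)^2}\ge e^{-CN}.
\]
Summing \eqref{eq:reverse} over $x'\in\Omega$, with $\ell=\ell_0$, proves the
lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}\label{app:mix}

Let $K=\min(\max_tk_t,M)$. Any two admissible states are joined by at most $M$
moves through admissible states. For each move, Lemma~\ref{lem:meet} applies
with $\Lambda\le3e^{\theta K}$. Composing these couplings, we can couple the
states $x^\ell$ and $\tilde x^\ell$ reached from any two admissible states so
that
\begin{equation}\label{eq:path}
\E\|x^\ell-\tilde x^\ell\|_1\le CMe^{\theta K-c\ell/N}.
\end{equation}
This proves that the stationary law $\pi$ is unique, and gives the upper bound
in (a).

We next show that $cN\log N$ rounds are needed. Choose a type with $k_t\ge1$,
and $\lfloor cN\rfloor$ disjoint pairs $(a,b)$ of agents of that type. For
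small $c$, there is an admissible state $x$ with $(x_a,x_b)=(1,0)$ for every
pair. This is because the truncated thresholds in the proof of
Lemma~\ref{lem:rates} have sum at least $M+N/h$. Let $\tilde x$ be obtained by
swapping the members of each pair, and let $f=\sum_{(a,b)}\sgn(x_a-x_b)$.

Run the chain from $x$ for $\ell=\lfloor c'N\log N\rfloor$ rounds. For small
$c'$, a given pair makes no trade with probability at least
$(1-C/N)^\ell\ge N^{-1/4}$. Paths on which the pair's balances are ever equal
contribute zero to the expected sign, by symmetry. The sign can become negative
without such a tie only if $a$ pays $b$, which has probability at most
$C\ell/N^2$. So $\E_xf(x^\ell)\ge cN^{3/4}$, and the expectation from
$\tilde x$ is its negative. Both variances are $O(N\log N)$ by
Lemma~\ref{lem:var}. By Chebyshev's inequality, the two laws have total
variation distance tending to $1$. They cannot both be within $1/4$ of $\pi$.

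This completes (a) when $K$ is bounded. If $K$ exceeds a large constant, start
from an admissible state in which some agent $j$ has $K$ dollars. After $cNK$
rounds he still has more than $K/2$ dollars with probability at least $0.9$, by
Markov's inequality for the number of his requests. Under $\pi$ this event has
probability at most $0.1$, since Lemma~\ref{lem:drift}(b) gives
$\E_\pi e^{\theta x_j}\le C$. So $cNK$ rounds are needed as well.

For (b), constants may depend on $\vec k$. Take the second chain in
\eqref{eq:path} to be stationary. Then
$\E\|d^{x^\ell}-d^{\tilde x^\ell}\|_1\le Ce^{-c\ell/N}$. It therefore suffices
to show that $d^x\to d^*$ in probability under $\pi$ as $n\to\infty$.

Let $f(x)=d^x(t,u)$. By Lemma~\ref{lem:meet}, a move between admissible states
changes $P^\ell f$ by at most $(C/N)e^{-c\ell/N}$. Sum the variances of the
increments of the Doob martingale, and let the number of rounds tend to
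infinity. This gives
\[
\Var_\pi f\le\sum_{\ell\ge0}CN^{-2}e^{-2c\ell/N}=O(1/N).
\]
So along any subsequence on which $\E_\pi d^x$ converges to a limit $\bar d$,
we have $d^x\to\bar d$ in probability.

The ratio $p(x)/w(x)$ is a bounded continuous function of $d^x$. Let
$\bar\lambda$ be its value at $\bar d$. For $u<k_t$, the fraction of agents who
have type $t$ and more than $u$ dollars has drift
\[
\nu_t(x)\,d^x(t,u)-\rho_t\,d^x(t,u+1)+O(1/N).
\]
This drift has mean zero under $\pi$. In the limit,
$\bar d(t,u+1)=\bar\lambda\omega_t\bar d(t,u)$. Since $\bar d$ gives mass $f_t$
to type $t$ and has mean balance $m$, it equals $d^*$ by \eqref{eq:dstar}. Every
subsequential limit is thus $d^*$, which proves (b). \qed

\end{document}
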